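# ON THE DOUBLY DECORATED ISING-HEISENBERG FERROMAGNET WITH ARBITRARY DECORATING SPIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** By combining the decoration-iteration mapping with rigorous spectral estimates, the ferromagnetic Ising-Heisenberg model on doubly decorated lattices is analysed for decorating atoms of any spin $S$. The model has $2S+1$ ground-state phases, and the antiferromagnetic one occurs exactly when the anisotropy is of easy-plane type. As one ferromagnetic coupling increases, the ground state can alternate between antiferromagnetic and ferromagnetic order at least $\mathrm{const}\cdot\sqrt S$ times. For large $S$ we find the exact number of antiferromagnetic windows, their limiting boundaries, and the limiting effective interaction at all temperatures. All phases survive when the Ising bonds acquire a small transverse part.

---

Quantum fluctuations in low-dimensional magnets usually weaken the order favoured by the exchange interactions, but they can also produce the opposite order. Ising-Heisenberg models allow this effect to be established exactly, because the decoration-iteration transformation [1] reduces them to Ising models.

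In this way Strečka and Jaščur discovered antiferromagnetic order in a purely ferromagnetic doubly decorated model. They found two phases for decorating spin $1/2$ [2] and three for spin $1$ [3]. Later work has treated diamond-like decorations, mobile electrons and external fields [4]. These solutions diagonalize a small cluster explicitly, which cannot be done for general spin. An isolated spin-$S$ XXZ pair in applied fields is known to show $2S$ magnetization steps [5], but this does not decide how the lattice orders. Repeated Néel phases have been reported in a ferromagnetic easy-plane chain [6], which however has an antiferromagnetic second-neighbour coupling.

In this article we treat the model of Ref. [3] for every $S$. One might expect the antiferromagnetic phase to disappear as $S$ grows, since classical decorating spins never favour it. We prove that it persists and, moreover, splits into arbitrarily many windows.

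Consider a connected bipartite lattice with $N$ sites and coordination number $q$. Each site carries a nodal Ising spin $\mu^z=\pm1/2$, and each bond carries two spin-$S$ atoms. The Hamiltonian is a sum of commuting bond terms,

$$
\begin{aligned}
\hat{\mathcal H}_k&=\hat H_0-J_1(\hat S^z_{k1}\hat\mu^z_{k1}+\hat S^z_{k2}\hat\mu^z_{k2}),\\
\hat H_0&=-J\big[\Delta(\hat S^x_{k1}\hat S^x_{k2}+\hat S^y_{k1}\hat S^y_{k2})+\hat S^z_{k1}\hat S^z_{k2}\big],
\end{aligned}\tag{1}
$$

with $J,J_1>0$ and $\Delta\ge0$. We set $J=1$, write $h=J_1/2$ and drop the bond index. Tracing out the decorating pairs maps the model onto the spin-1/2 Ising model with coupling $R$:

$$
\mathcal Z_{IHM}=(Z_+Z_-)^{Nq/4}\,\mathcal Z_{IM}(\beta R),\qquad \beta R=2\ln\frac{Z_+}{Z_-},\tag{2}
$$

where $Z_\pm=\mathrm{Tr}\exp[-\beta(\hat H_0-h\hat S_1^z\mp h\hat S_2^z)]$.

The pair magnetization $M=S_1^z+S_2^z$ is a conserved integer. Put $\kappa=|M|/2$ and $\sigma=S+\frac12$, and label the states of a sector by $d=(S_1^z-S_2^z)/2$, with $|d|\le S-\kappa$. The operator $\hat H_0-g(\hat S_1^z-\hat S_2^z)$ is then tridiagonal. Its diagonal elements are $d^2-\kappa^2-2gd$, and the element joining $d$ and $d+1$ is $-\frac\Delta2a(d+\frac12)$, where

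$$
a(y)=\sqrt{(\sigma^2-\kappa^2-y^2)^2-4\kappa^2y^2}\;\le\;\sigma^2-\kappa^2-y^2 .\tag{3}
$$

Its eigenvalues $E_{M,0}(g)<E_{M,1}(g)<\dots$ are simple. The lowest eigenvector is strictly positive, and it is even in $d$ when $g=0$. In this notation

$$
Z_+=\sum_{M,j}e^{-\beta[E_{M,j}(0)-hM]},\qquad Z_-=\sum_{M,j}e^{-\beta E_{M,j}(h)} .\tag{4}
$$

We abbreviate $E_M=E_{M,0}(0)$ and $F(h)=E_{0,0}(h)$.

Two estimates will replace the explicit roots of the secular equation. The first is a level-ordering inequality, valid for all $S$, $g$ and $j$:

$$
E_{M,j}(g)>E_{0,j}(g)+\tfrac14(\Delta-1)M^2\qquad(\Delta>1,\ M\neq0).\tag{5}
$$

Convexity in $M$ of the lowest sector energies of easy-plane magnets was recently proved on general graphs [7]. Here we need the explicit gap in (5), for excited levels as well.

To prove (5) we use the standard differential realization of spin [8],

$$
|m\rangle\mapsto\binom{2S}{S+m}^{1/2}e^{mt},\qquad \hat S^z=\partial_t,\qquad \hat S^\pm=e^{\pm t}(S\mp\partial_t).
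$$

A state of sector $M$ becomes $e^{M(t_1+t_2)/2}f(t)$, where $t=t_1-t_2$ and $f=\sum_df_de^{dt}$. On $f$ we have

$$
\hat S_1^\pm\hat S_2^\mp=e^{\pm t}[(S\mp\partial_t)^2-\kappa^2],\qquad \hat S_1^z\hat S_2^z=\kappa^2-\partial_t^2 .
$$

With $w=\Delta\cosh t-1\ge\Delta-1>0$, the eigenvalue equation reads

$$
-wf''+2(Sw'-g)f'+[\kappa^2w-S^2(w+1)]f=Ef .
$$

Let $p=w^{-2S}\exp(2g\int_0^tds/w(s))$. Two real eigenfunctions with parameters $(\kappa,E)$ and $(\tilde\kappa,\tilde E)$ then satisfy

$$
\big[p(f'\tilde f-f\tilde f')\big]'=p\Big[\kappa^2-\tilde\kappa^2-\frac{E-\tilde E}{w}\Big]f\tilde f .\tag{6}
$$

The quantity differentiated on the left vanishes at $t=\pm\infty$, since $p=O(e^{-2S|t|})$ and the terms $e^{\pm2St}$ cancel in the Wronskian.

Suppose that the bracket on the right is positive for $t\ne0$. Then Sturm's argument shows that $\tilde f$ changes sign in every nodal interval of $f$, bounded or not. Otherwise we could take $f>0$ and $\tilde f\ge0$ on that interval, and integrating (6) over it would equate a nonpositive number with a positive one.

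Applied to consecutive levels of one sector, this shows that the number of real zeros increases strictly with $j$. Hence $f_{M,j}$ has at least $j$ zeros. The sector $M=0$ has $2S+1$ levels, and $e^{St}f$ is there a polynomial of degree at most $2S$ in $e^t$. Thus $f_{0,j}$ has exactly $j$ zeros.

If (5) failed, the bracket for $f=f_{M,j}$ and $\tilde f=f_{0,j}$ would be at least $\kappa^2[1-(\Delta-1)/w]$, which is positive for $t\neq0$. Then $f_{0,j}$ would have at least $j+1$ zeros. This contradiction proves (5).

The second estimate concerns large spins. Put $b=g/(\Delta+1)$ and fix $L>0$. For all $\Delta>1$, $S\ge S_0(L)$ and $|M|,|b|\le L\sqrt S$, we claim that

$$
E_{M,0}(g)-E_0=\frac{\Delta-1}{4}M^2-\frac{g^2}{\Delta+1}+O\!\Big(\frac{\Delta(1+M^2+b^2)}{S}\Big),\tag{7}
$$

$$
E_{M,1}(g)-E_{M,0}(g)\ge\Delta S .\tag{8}
$$

The constants in (7) and in its proof depend only on $L$.

Define $\rho(y)=\sigma^2-\kappa^2-y^2-a(y)\ge0$, $r_d=\frac12[\rho(d+\frac12)+\rho(d-\frac12)]$ and $\nu=\sqrt{2+2/\Delta}\in(\sqrt2,2)$. Completing squares, we write the sector matrix exactly as

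$$
(\Delta-1)\kappa^2-\frac{g^2}{\Delta+1}-\Delta S(S+1)+\Delta K,\tag{9}
$$

where

$$
\langle c,Kc\rangle=\frac12\sum_ya(y)(c_{y+1/2}-c_{y-1/2})^2+\sum_d\Big[\frac{\nu^2}{2}(d-b)^2+r_d\Big]c_d^2 .\tag{10}
$$

Let $\lambda_0<\lambda_1$ be the two lowest eigenvalues of $K$, and let $x=(d-b)/\sqrt\sigma$. We proceed in three steps.

First, $\lambda_1/\sigma\ge3\nu/2-o(1)$ uniformly as $S\to\infty$. Suppose instead that $\lambda_1/\sigma\le3\nu/2-\delta$ along a sequence, on which we may assume that $\nu$ converges. Interpolate the two lowest eigenvectors linearly in $x$ and normalize them. Since $a/\sigma^2\to1$ on bounded $x$-intervals, (10) bounds their derivatives locally in $L^2$. It also bounds their second moments. A subsequence therefore converges in $L^2(\mathbb R)$ to an orthonormal pair. By lower semicontinuity, the Rayleigh quotient of $\frac12(-\partial_x^2+\nu^2x^2)$ is at most $3\nu/2-\delta$ on the span of this pair. This contradicts the min-max principle, because the second oscillator level is $3\nu/2$.

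Second, take the trial vector $c_d=\varphi(x)=e^{-\nu x^2/2}$. The sites with $|d|>\sigma/2$ give contributions exponentially small in $\sigma$. On the remaining sites

$$
\rho(y)=\frac{4\kappa^2y^2}{\sigma^2-\kappa^2-y^2+a(y)}\le\frac{8\kappa^2y^2}{\sigma^2}.\tag{11}
$$

With $a_\pm=a(d\pm\frac12)$ we have

$$
(Kc)_d=-\frac{a_++a_-}{4}(c_{d+1}-2c_d+c_{d-1})-\frac{a_+-a_-}{4}(c_{d+1}-c_{d-1})+\Big(\frac{\sigma\nu^2x^2}{2}+r_d\Big)c_d .
$$

Here $a_++a_-=2\sigma^2+O(\sigma(1+x^2))$, $a_+-a_-=O(\sqrt\sigma(1+x^2))$ and $r_d=O(1+x^2)$. By Taylor's formula, the two differences of $c$ are $\varphi''/\sigma+O(\sigma^{-2})$ and $O(\sigma^{-1/2})$, with remainders of Gaussian decay in $x$. Since $-\varphi''+\nu^2x^2\varphi=\nu\varphi$, it follows that

$$
\|(K-\sigma\nu/2)c\|=O(1)\,\|c\| .
$$

The trial state thus has mean energy $\bar\lambda=\sigma\nu/2+O(1)$ and variance $v=O(1)$. Temple's inequality, which is the statement $\langle(K-\lambda_0)(K-\lambda_1)\rangle\ge0$, gives

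$$
0\le\bar\lambda-\lambda_0\le\frac{v}{\lambda_1-\bar\lambda}=O(1/\sigma).
$$

We also obtain $\lambda_1-\lambda_0\ge\sigma(\nu-o(1))$, which proves (8).

Third, we evaluate $\bar\lambda$ from (10). By (11), the terms containing $\rho$ and $r_d$ contribute $O(\kappa^2/\sigma)$. In the other terms put $z=y-b$, so that

$$
\sigma^2-\kappa^2-y^2=(\sigma^2-z^2)-2bz-(\kappa^2+b^2).
$$

All summands are now polynomials times Gaussians of width of order $\sqrt\sigma$. By Poisson summation, the sums equal the corresponding integrals up to exponentially small errors, whatever the offset of the lattice. The term $2bz$ integrates to zero by parity. The term $\kappa^2+b^2$ contributes $O((\kappa^2+b^2)/\sigma)$, because $\sum_d(c_{d+1}-c_d)^2=O(\|c\|^2/\sigma)$. What remains depends only on $\sigma$ and $\nu$, and it cancels when we subtract the case $M=g=0$. Together with (9), this proves (7).

We now turn to the ground state, which we describe by the quantities used in Ref. [3]:

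$$
m_i^\pm=\tfrac12\langle\hat\mu_1^z\pm\hat\mu_2^z\rangle,\qquad m_h^\pm=\tfrac12\langle\hat S_1^z\pm\hat S_2^z\rangle,\qquad C_{hh}^{xx}=\langle\hat S_1^x\hat S_2^x\rangle .
$$

Let $\Delta>1$. By (5), the lowest energy of a bond with antiparallel nodal spins is $F(h)$. This function is concave. It also satisfies $F(h)<E_0$, because the zero-field ground vector has $\langle d\rangle=0$ but is not an eigenvector for $h>0$. For parallel nodal spins the lowest energy is $\min_{M\ge0}(E_M-hM)$, and $M=0$ always lies above $F(h)$. Up to a reversal of all spins, the possible phases are therefore:

- the ferromagnetic phase FP, with $M=2S$, $m_i^+=1/2$ and $m_h^+=S$;
- the valence-bond ferromagnetic phases VBF$_M$, $1\le M\le2S-1$, with $m_i^+=1/2$, $m_h^+=M/2$ and $C_{hh}^{xx}>0$;
- the antiferromagnetic phase AP, with $m_i^-=1/2$, $0<m_h^-<S$ and $C_{hh}^{xx}>0$.

AP is the sole ground state exactly when

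$$
G_M(h)\equiv E_M-hM-F(h)>0\qquad\text{for }M=1,\dots,2S.\tag{12}
$$

Each $G_M$ is convex, so $I_M=\{h>0:G_M(h)\le0\}$ is an interval, possibly empty. At fixed $\Delta$, we call a maximal interval of $J_1$ on which (12) holds an *antiferromagnetic window*.

**Result 1.** *The following holds for every $S$.*

*(a) If $0\le\Delta\le1$, then $R>0$ at all temperatures and the ground state is FP.*

*(b) If $\Delta>1$, the ground state is AP for $0<J_1\le(\Delta-1)/2$ and FP for large $J_1$. There are at most $2S$ windows.*

*(c) If $\Delta-1>0$ is small enough, increasing $J_1$ produces all $2S+1$ phases in the order AP, VBF$_1$, …, VBF$_{2S-1}$, FP. The phase with pair magnetization $M$ begins at*

$$
J_1=\frac{2S(2M-1)}{4S-1}(\Delta-1)+O\big((\Delta-1)^2\big).\tag{13}
$$

*(d) If $\Delta$ is large enough, there is a single window, followed directly by FP.*

For (a) we use the positivity argument behind the quantum Griffiths inequalities [9]. Quantize along the $x$ axis, with ladder operators $\hat L^\pm$. Then $\hat S^z=(\hat L^++\hat L^-)/2$ and

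$$
\hat S_1^z\hat S_2^z+\Delta\hat S_1^y\hat S_2^y=\frac{1+\Delta}{4}\hat L_1^+\hat L_2^-+\frac{1-\Delta}{4}\hat L_1^+\hat L_2^++\text{h.c.}
$$

Hence $S^2-\hat H_0$ has nonnegative matrix elements, and $\mathrm{Tr}\exp[\beta(S^2-\hat H_0+h_1\hat S_1^z+h_2\hat S_2^z)]$ is a power series in $h_1,h_2$ with nonnegative coefficients. The coefficient of $h_1h_2$ is at least $\beta^3\,\mathrm{Tr}(\hat S_1^z\hat S_2^z)^2>0$, so $Z_+>Z_-$. Moreover,

$$
\hat H_0=-\Delta\,\hat{\mathbf S}_1\cdot\hat{\mathbf S}_2-(1-\Delta)\hat S_1^z\hat S_2^z\ge-S^2,
$$

and only FP minimizes both terms of $\hat{\mathcal H}_k$.

For (b), inequality (5) and $F(h)<E_0$ give

$$
G_M(h)>M\big[\tfrac14(\Delta-1)M-h\big],\tag{14}
$$

which implies (12) for $h\le(\Delta-1)/4$. As $h\to\infty$ we have $F(h)+2Sh\to S^2$, while $E_{2S}=-S^2$. Thus FP is eventually the ground state and $I_{2S}$ is unbounded. The complement of the $2S$ intervals $I_M$ therefore has at most $2S$ components.

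For (c), put $\varepsilon=\Delta-1$, so that $\hat H_0=-\Delta\,\hat{\mathbf S}_1\cdot\hat{\mathbf S}_2+\varepsilon\hat S_1^z\hat S_2^z$. The unperturbed lowest state of each sector has total spin $2S$. Regarding it as a symmetric state of $4S$ spins $1/2$ gives $\langle\hat S_1^z\hat S_2^z\rangle=S(M^2-S)/(4S-1)$. Also $F(h)=E_0+O(h^2)$. For $h\le2S\varepsilon$ we obtain

$$
G_M(h)=\frac{\varepsilon SM^2}{4S-1}-hM+O(\varepsilon^2).
$$

Since the $I_M$ are intervals, this yields the stated order and (13). At $h=2S\varepsilon$ the ground state is FP. It stays so for larger $h$, because $I_{2S}$ is unbounded and $E_{2S}-2Sh$ is the steepest of the lines $E_M-hM$. For $S=1/2$, Eq. (13) agrees with the exact boundary $\Delta^2=1+2J_1$ of Ref. [2].

For (d), measure energies and $h$ in units of $\Delta$. As $\Delta\to\infty$, only the XY exchange remains. For this limit we use a trial state suggested by reflection positivity [10]. Take the normalized lowest vector $c$ of sector $M\ge1$ at $g=0$, and place the amplitude $c_d$ at position $d+\kappa$ of sector $0$. Since $c$ is even and positive, (3) shows that its energy in the staggered field $h$ is

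$$
-\sum_y(\sigma^2-\kappa^2-y^2)\,c_{y+1/2}c_{y-1/2}-hM\le E_M-hM .
$$

The trial vector vanishes at position $-S$, so it is not the ground vector. Hence $G_M>0$ in the XY limit for all $h\ge0$. By continuity, (12) holds for large $\Delta$ on any prescribed bounded range of $h/\Delta$. Choose this range so that beyond it only $M=2S$ minimizes $E_M-hM$. Then no VBF phase occurs, and the window is the complement of $I_{2S}$.

Between the two regimes (c) and (d), the ground state can return to AP many times.

**Result 2.** *(a) Fix $\Delta>1$ different from the thresholds $\Delta_n=8n(n+1)+1=1,17,49,97,\dots$ For all sufficiently large $S$ there is exactly one window for each $n\ge0$ with $\Delta_n<\Delta$, and there are no others. As $S\to\infty$, the $n$th window converges to*

$$
n\big(\Delta+1+\sqrt{2\Delta+2}\big)<J_1<(n+1)\big(\Delta+1-\sqrt{2\Delta+2}\big).\tag{15}
$$

*(b) There is an absolute constant $\theta>0$ such that, whenever $3\le\Delta\le\theta S$, there are at least $\frac14\sqrt\Delta-\frac12$ windows.*

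*(c) For every $\Delta>1$, $J_1>0$ and $\beta>0$,*

$$
\lim_{S\to\infty}R=-\frac{J_1^2}{2(\Delta+1)}+\frac2\beta\ln\frac{\sum_{M\in\mathbb Z}e^{-\beta(\Delta-1)M^2/4}\cosh(\beta J_1M/2)}{\sum_{M\in\mathbb Z}e^{-\beta(\Delta-1)M^2/4}} .\tag{16}
$$

To prove this, put $u=2h/(\Delta-1)$ and $h_\pm=\frac12(\Delta+1\pm\sqrt{2\Delta+2})$. Up to the error term of (7), with $b=h/(\Delta+1)$, the function $G_M$ equals

$$
Q_M=\frac{(h-Mh_-)(h-Mh_+)}{\Delta+1}=\frac{\Delta-1}{4}\Big[(M-u)^2-\frac{2u^2}{\Delta+1}\Big].\tag{17}
$$

For (a), we first show that for large $S$ no window reaches $h\ge h_*=\frac14(\Delta-1)\sqrt{\Delta+1}$. If $h_*\le h\le(\Delta+1)\sqrt{\Delta S}$, take the integer $M$ nearest to $u$. Since $u^2\ge(\Delta+1)/4$, we have

$$
Q_M\le-\frac{(\Delta-1)u^2}{4(\Delta+1)} .
$$

Estimate (7) applies with $L$ depending only on $\Delta$, and its error is $O(u^2/S)$. Hence $G_M<0$ throughout this range for large $S$.

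If $h>(\Delta+1)\sqrt{\Delta S}$ and $S>\Delta$, put $d_*=\min\{S,h/(\Delta+1)\}\ge\sqrt{\Delta S}$. Dropping the first sum and $r_d$ from (10) gives

$$
F(h)\ge-\Delta S(S+1)+(\Delta+1)d_*^2-2hd_* .
$$

For parallel nodal spins, two identical spin coherent states with $\langle\hat S^z\rangle=d_*$ have energy $-\Delta S^2+(\Delta-1)d_*^2-2hd_*$. This lies below $F(h)$ by at least $2d_*^2-\Delta S>0$, so AP is again excluded.

On $0<h\le h_*$, inequality (14) leaves only the finitely many values $M<4h_*/(\Delta-1)$. For each of them the convex function $G_M$ converges locally uniformly to $Q_M$, which has two simple zeros. The endpoints of $I_M$ therefore converge to $Mh_-$ and $Mh_+$. Both increase with $M$, so the gaps left by the limiting intervals are $(nh_+,(n+1)h_-)$, $n\ge0$. Such a gap is nonempty exactly when $\Delta+1>2(2n+1)^2$, that is, when $\Delta>\Delta_n$. All these gaps lie below $h_*$, by the bound on $Q_M$ above. Since $\Delta$ is not a threshold, every gap and every overlap is strict and persists for large $S$. This proves (a).

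For (b), examine the points $u=\frac12,1,\frac32,\dots$ up to $\frac14\sqrt\Delta$. By (14), only $M<2u$ matters. For small $\theta$ we have $S\ge3/\theta\ge S_0(1)$, and (7) applies with $L=1$. It gives $|G_M-Q_M|\le C\theta u^2$ with an absolute constant $C$. Choose $\theta$ so that $C\theta<1/4$.

At an integer $u$ we have $Q_u\le-u^2/4$, so $G_u<0$ and the order is ferromagnetic. At a half-odd-integer $u$ we have

$$
Q_M>\frac{\Delta-1}{32}>\frac{\Delta}{64}\ge\frac{u^2}{4}
$$

for every $M$, so the ground state is AP. The half-odd-integer points thus lie in different windows, which proves (b).

For (c), fix $M$ and $g$. By (8), the at most $2S$ excited levels of the sector lie at least $\Delta S$ above its lowest level. Hence (7) gives

$$
\sum_je^{-\beta[E_{M,j}(g)-E_0]}\longrightarrow\exp\Big[-\frac{\beta(\Delta-1)M^2}{4}+\frac{\beta g^2}{\Delta+1}\Big].
$$

By (5), the left side is at most $e^{-\beta(\Delta-1)M^2/4}$ times its value at $M=0$. Dominated convergence in (4) now gives (16).

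The square lattice is ordered when $\beta|R|>2\ln(1+\sqrt2)$ [11], so (16) determines its limiting phase diagram at all temperatures. Inside each window (15), the right side of (16) tends to a negative constant as $T\to0$. The Néel temperature there stays bounded away from zero as $S\to\infty$.

The origin of the windows can be read from (17). The negative term is the classical preference for parallel nodal spins. The term $(M-u)^2$ is the cost of restricting the pair magnetization to integers, and it does not decrease with $S$. It plays the same role as the charging energy behind the Mott lobes of lattice bosons [12].

Finally, none of these phases relies on the nodal bonds being strictly of Ising type.

**Result 3.** *On the doubly decorated square or simple cubic lattice, fix $S$ and a point $(\Delta,J_1)$ off the phase boundaries. Add to each bond the ferromagnetic transverse exchange*

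$$
-\gamma J_1\sum_{l=1,2}(\hat S^x_{kl}\hat\mu^x_{kl}+\hat S^y_{kl}\hat\mu^y_{kl}).
$$

*For sufficiently small $\gamma>0$ and $T$, there are two Gibbs states with the nodal order of the unperturbed phase. The corresponding order parameter, $m_i^+$ or $m_i^-$, tends to $\pm1/2$ as $\gamma,T\to0$.*

We use the following consequence of quantum Pirogov-Sinai theory [13]. Consider a periodic finite-range Hamiltonian on $\mathbb Z^2$ or $\mathbb Z^3$, with finitely many states per site and diagonal in a product basis. Suppose it has two periodic ground configurations and satisfies the Peierls condition. Add a small periodic finite-range perturbation which preserves a symmetry exchanging the two configurations. Then at low temperature each configuration gives rise to a Gibbs state, which approaches it as the perturbation and the temperature vanish.

To apply this, let $U(\mu,\mu')$ map a fixed basis of the pair onto the eigenbasis of $\hat{\mathcal H}_k$ at nodal values $\mu,\mu'$, ordered by energy. Choose $U(-\mu,-\mu')=XU(\mu,\mu')$, where $X|m_1,m_2\rangle=|-m_1,-m_2\rangle$. The unitaries $U(\hat\mu^z_{k1},\hat\mu^z_{k2})$ commute with each other and with all $\hat\mu^z$. Their product therefore diagonalizes the unperturbed Hamiltonian, keeps the perturbation of finite range, and leaves $m_i^\pm$ unchanged.

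Group each nodal spin with the pairs on its positively directed bonds into one site. Exactly two configurations minimize all bond terms. Every bond that is not minimized costs at least a fixed positive energy, which gives the Peierls condition. Reversal of all spins commutes with the perturbed Hamiltonian. In the new basis it flips only the nodal spins, so it exchanges the two configurations. Result 3 follows.

The three phases of Ref. [3] are thus the case $S=1$ of a family of $2S+1$ phases. A single $\gamma$ serves for any finite set of parameter points. Results 2 and 3 therefore give XXZ magnets, with every exchange component strictly ferromagnetic, that alternate between Néel and ferromagnetic order any prescribed number of times as $J_1$ grows. We are not aware of an earlier example of this behaviour. Our proofs give no numerical values for $S_0$, $\theta$ or the admissible $\gamma$. They place the largest number of windows at given $S$ between $\mathrm{const}\cdot\sqrt S$ and $2S$, and its exact growth remains open.
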